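\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\KMW}{{\mathbf K}^{MW}}
\newcommand{\KM}{{\mathbf K}^{M}}
\newcommand{\KQ}{{\mathbf K}^{Q}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
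\numberwithin{equation}{section}

\title{\bf Diagonal matrices and the first non-stable\\ homotopy sheaf of $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asok and Fasel describing the first
non-stable $\aone$-homotopy sheaf of $SL_n$. The dependence on the parity of
$n$, originally obtained from an Euler class computation, is read off from
conjugation by two diagonal matrices. The factorial torsion bound and the
classification of oriented vector bundles of rank $n-1$ on the split affine
quadric of dimension $2n-1$ then follow from the top Chern class of a point in
$\PP^n$.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

This paper concerns the $\aone$-homotopy sheaves of $BSL_r$, which are the
coefficients of the obstruction theory for oriented vector bundles on smooth
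affine schemes. In degrees $2,\ldots,r-1$ they are Quillen K-theory sheaves. The
sheaf in degree $r$ was determined by A.~Asok and J.~Fasel in \cite{AF14}. Our
purpose is to derive their result directly from the symmetries of the inclusion
$SL_{n-1}\subset SL_n$.

Throughout, $k$ is a perfect field of characteristic different from $2$. It may
be finite, since the presentation lemma on which \cite{Mor12} relies is known
over finite fields \cite{HK20}.

Write $\KQ_n$, $\KM_n$ and $\KMW_n$ for the Quillen, Milnor and Milnor--Witt
K-theory sheaves, and $\bI^n$ for the $n$-th power of the fundamental ideal in
the Witt sheaf. For $n\geq 2$, the first column map $SL_n\to\A^n\setminus 0$
induces a morphism $\psi_n:\KQ_n\to\KM_n$, whose construction we give in
Section~\ref{s:main}. As in \cite{AF14}, its cokernel is denoted by $\bS_n$.

\begin{thmintro}[Asok--Fasel; see Theorems \ref{thm:main} and \ref{thm:factorial}]
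\label{thmintro:main}
For odd $n\geq 3$, reduction modulo $2$ descends to a morphism
$\bS_n\to\KM_n/2$; put $\bT_n:=\bS_n\times_{\KM_n/2}\bI^n$. For every $m\geq 1$
one has exact sequences of strictly $\aone$-invariant sheaves
\[
\begin{split}
0\longrightarrow \bT_{2m+1}\longrightarrow\ &\bpi^{\aone}_{2m}(BSL_{2m})
 \longrightarrow \KQ_{2m}\longrightarrow 0,\\
0\longrightarrow \bS_{2m+2}\longrightarrow\ &\bpi^{\aone}_{2m+1}(BSL_{2m+1})
 \longrightarrow \KQ_{2m+1}\longrightarrow 0.
\end{split}
\]
For every $n\geq 2$, the projection induces an epimorphism
$\KM_n/(n-1)!\to\bS_n$, whose $j$-fold contraction is an isomorphism when
$j\geq n-2$.
\end{thmintro}

Let $Q_{2n-1}\subset\A^{2n}$ be the quadric $\sum x_iy_i=1$, and let
$\mathscr V^o_r(X)$ be the set of isomorphism classes of rank $r$ bundles on $X$
with trivialized determinant. Contracting the sequences above gives the
following classification.

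\begin{thmintro}[Asok--Fasel; see Theorem \ref{thm:bundles}]
\label{thmintro:bundles}
For $n\geq 2$, the set $\mathscr V^o_{n-1}(Q_{2n-1})$ is canonically identified
with $\Z/(n-1)!$ if $n$ is even, and with $\Z/(n-1)!\times_{\Z/2}W(k)$ if $n$ is
odd.
\end{thmintro}

The central step of \cite{AF14} is its Lemma 3.5, which computes a composite
$\KMW_{n+1}\to\KMW_n$ formed from two adjacent fiber sequences. That composite
is identified with the obstruction-theoretic Euler class of a universal stably
free module. The class is then compared with the Chow--Witt Euler class by means
of \cite{AF16}, and the latter is evaluated in \cite{Fas12}. Later treatments,
such as \cite{AFW20} and \cite{LY26}, take this lemma as an input. The factorial
is obtained in \cite{AF14} from two theorems of Suslin, on completing unimodular
rows \cite{Sus77} and on the generator of the reduced $K_1$ of $Q_{2n-1}$
\cite{Sus82}.

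The proof below uses none of these results, and it never computes the composite.
A diagonal matrix $D$ with first entry $1$ acts by conjugation on the pair
$SL_{n-1}\subset SL_n$, and it acts on
$\bpi_{n-1}^{\aone}(\A^n\setminus 0)=\KMW_n$ as $\langle\det D\rangle$. Consider
\[
\diag(1,u,u,\ldots,u)\qquad\text{and}\qquad\diag(1,u^2,u,\ldots,u).
\]
The first matrix has determinant $u^{n-1}$ and acts trivially on $SL_{n-1}$. The
second has determinant $u^n$ and acts trivially on $SL_n$ up to homotopy. One of
the two exponents is odd, and the corresponding matrix yields the exact sequence
for that value of $n$ (Proposition~\ref{prop:key}). For the factorial, we check
that $\psi_n$ is induced by the Chern class $c_n$, and evaluate $c_n$ on a point
of $\PP^n$. What we import is Morel's foundational theory, including the fiber
product description of $\KMW_n$, together with standard facts about K-theory and
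Chern classes.

Several of the ideas have precedents. The conjugation action on the fiber
sequence appears in \cite{AF15,AF16}, and its effect on $\KMW_n$ is known (see
\cite[\S 2.2]{AFW20}); we reprove it as Lemma~\ref{lem:action}.
Proposition~\ref{prop:key}(ii) is a homotopy sheaf version of Levine's argument
that $\eta$ annihilates the Euler class of a bundle of odd rank
\cite[Lemma 7.2, Proposition 7.3]{Lev20}. The same parity pattern occurs in the
homology of the discrete special linear groups \cite{HT10,Sch17}, and the
triviality of conjugation by scalars is exploited in \cite[\S 2]{Sch17}.
Section~\ref{s:chern} adapts the classical Chern class explanation of Bott's
formula $\pi_{2n}(U(n))=\Z/n!$ \cite{Bot58}; the relation between the
obstruction class and the top Chern class is also treated in \cite{AF16}. Our
contribution is the observation that the two conjugations alone give both exact
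sequences.

\section{Preliminaries}
\label{s:prelim}

In this section we state the foundational results needed for the exact
sequences, and then compute the action of diagonal matrices on the first
homotopy sheaf of $\A^n\setminus 0$.

\subsubsection*{Homotopy sheaves and contractions}

Sheaves and cohomology refer to the Nisnevich topology on smooth $k$-schemes. We
write $[-,-]_\bullet$ for morphisms in the pointed $\aone$-homotopy category
\cite{MV99}, and shorten $\bpi_i^{\aone}$ to $\bpi_i$. Strictly
$\aone$-invariant sheaves are closed under kernels and cokernels, and include
$\bpi_i(\mathscr X)$ for $i\geq 2$ \cite[Chapter 6]{Mor12}. On such sheaves, the
contraction
\[
\mathbf A_{-1}(U)=\ker\big(\mathbf A(\gm\times U)
\stackrel{1^*}{\longrightarrow}\mathbf A(U)\big)
\]
is an exact functor \cite[Lemma 7.33]{Mor12}, as is evaluation at $k$. For
$\mathscr X$ pointed and $\aone$-connected and $i\geq 1$, there is a natural
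isomorphism \cite[Theorem 6.13]{Mor12}
\begin{equation}\label{eq:loops}
[S^i_s\wedge\gm^{\wedge j},\mathscr X]_\bullet\cong\bpi_i(\mathscr X)_{-j}(k).
\end{equation}
Let $\mathbf F_*$ be one of $\KMW_*$, $\KM_*$, $\bI^*$, $\KQ_*$, where
$\KM_n=\KQ_n=0$ for $n<0$. Multiplication by the symbol of the coordinate $t$ of
$\gm$ is an isomorphism
\begin{equation}\label{eq:contraction}
\mathbf F_{n-1}\stackrel{\sim}{\longrightarrow}(\mathbf F_n)_{-1};
\end{equation}
see \cite[Chapters 2--3]{Mor12} and, for $\KQ_*$, the fundamental theorem
\cite[\S 6]{Qui73}.

\subsubsection*{Milnor--Witt K-theory}

We use the symbols $[u]$ and the central element $\eta$ of
\cite[Chapter 3]{Mor12}. The elements $\langle u\rangle=1+\eta[u]$ are central,
and
\[
\langle uv\rangle=\langle u\rangle\langle v\rangle,\qquad
\langle u\rangle^2=1,\qquad [uv]=[u]+\langle u\rangle[v].
\]
For $n\geq 1$ and $\mathbf A$ strictly $\aone$-invariant, evaluation on
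$[t_1]\cdots[t_n]\in\KMW_n(\gm^n)$ is a bijection \cite[Theorem 3.37]{Mor12}
\begin{equation}\label{eq:universal}
\Hom(\KMW_n,\mathbf A)\stackrel{\sim}{\longrightarrow}\mathbf A_{-n}(k).
\end{equation}
The epimorphism $\rho:\KMW_n\to\KM_n$ has kernel $\eta\KMW_{n+1}$. It is the
first projection in the presentation
\begin{equation}\label{eq:fiberproduct}
\KMW_n=\KM_n\times_{\KM_n/2}\bI^n,
\end{equation}
which is the sheaf form of \cite[Theorem 5.3]{Mor04}. Like the definition of
$\bT_n$, this presentation rests on the Milnor conjecture \cite{OVV07}. In these
terms multiplication by $\eta$ is $(a,b)\mapsto(0,b)$, via the inclusion
$\bI^n\subset\bI^{n-1}$, so its kernel is $2\KM_n\times 0$.

\subsubsection*{Punctured affine spaces and fiber sequences}

Let $n\geq 2$, and point $\A^n\setminus 0$ by the first basis vector $e_1$. The
cover by the open sets $V_i=\{x_i\neq 0\}$ exhibits $\A^n\setminus 0$ as the
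join of $n$ copies of $\gm$, so
$\A^n\setminus 0\simeq S^{n-1}_s\wedge\gm^{\wedge n}$. Under this equivalence the
suspension of the symbol $\gm^{\wedge n}\to\KMW_n$ is, up to sign, the class
\[
\kappa\in H^{n-1}(\A^n\setminus 0,\KMW_n)
\]
of the \v Cech cocycle $[x_1]\cdots[x_n]\in\KMW_n(V_1\cap\cdots\cap V_n)$.
Morel's theorem \cite[Theorem 6.40]{Mor12} and the connectivity results
preceding it say that $\A^n\setminus 0$ is $\aone$-$(n-2)$-connected, and that
$\kappa$ induces an isomorphism $\bpi_{n-1}(\A^n\setminus 0)\cong\KMW_n$. We
treat this isomorphism as an identification.

Embed $SL_{n-1}$ in $SL_n$ as the lower right block. The map $p(g)=ge_1$ induces
a locally trivial affine space bundle $SL_n/SL_{n-1}\to\A^n\setminus 0$, hence
an $\aone$-weak equivalence. Torsors under $SL_n$ and their associated bundles
give $\aone$-fiber sequences \cite[\S 5]{Wen11}, \cite[\S 8.2]{Mor12}. In
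particular $\bpi_i(BSL_n)=\bpi_{i-1}(SL_n)$, the space $BSL_n$ is
$\aone$-simply connected, and
\begin{equation}\label{eq:fiber}
\A^n\setminus 0\longrightarrow BSL_{n-1}\longrightarrow BSL_n
\end{equation}
is an $\aone$-fiber sequence whose connecting maps are induced by $p$. Since
$\Z\times BGL$ represents K-theory \cite[\S 4 Theorem 3.13]{MV99}, the
connectivity of the fibers gives
\begin{equation}\label{eq:stable}
\bpi_i(BSL_n)=\bpi_i(BSL)=\bpi_i(BGL)=\KQ_i\qquad(2\leq i\leq n-1).
\end{equation}

\subsubsection*{The action of diagonal matrices}

Let $\DD\subset GL_n$ be the torus of diagonal matrices with first entry $1$.
Suppose $\DD$ acts on a pointed space $\mathscr X$ and fixes the base point. For
$U$ smooth, $D\in\DD(U)$ and $f\in[S^i_s\wedge U_+,\mathscr X]_\bullet$, let
$D\cdot f$ be the composite
\[
S^i_s\wedge U_+\xrightarrow{\ \Delta\ }U_+\wedge S^i_s\wedge U_+
\xrightarrow{D_+\wedge f}\DD_+\wedge\mathscr X\longrightarrow\mathscr X.
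\]
After sheafification, this is an action of $\DD$ on $\bpi_i(\mathscr X)$,
natural for pointed equivariant maps. The effect of $D$ depends only on the
pointed $\aone$-homotopy class of the map $U_+\wedge\mathscr X\to\mathscr X$
that it defines.

\begin{lem}\label{lem:action}
For the linear action of $\DD$ on $\A^n\setminus 0$, a matrix $D\in\DD(U)$ acts
on $\bpi_{n-1}(\A^n\setminus 0)(U)=\KMW_n(U)$ as multiplication by
$\langle\det D\rangle$.
\end{lem}

\begin{proof}
By multiplicativity, we may assume that $D$ multiplies one coordinate $x_i$ by a
unit $u$ and fixes the others. Let $a:U\times(\A^n\setminus 0)\to\A^n\setminus 0$
be the resulting map. Since $a^{-1}(V_j)=U\times V_j$, the class $a^*\kappa$ is
represented by
\[
[x_1]\cdots[ux_i]\cdots[x_n]
=\langle u\rangle[x_1]\cdots[x_n]+[x_1]\cdots[x_{i-1}][u][x_{i+1}]\cdots[x_n].
\]
The last summand extends over $U\times\bigcap_{j\neq i}V_j$, so it is a \v Cech
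coboundary. Thus $a^*\kappa=\langle u\rangle\,\mathrm{pr}_2^*\kappa$.

A section of the homotopy sheaf is locally represented by a map
$f:S^{n-1}_s\wedge U_+\to\A^n\setminus 0$, and corresponds to $f^*\kappa$ in the
direct summand $\KMW_n(U)$ of $H^{n-1}(S^{n-1}_s\times U,\KMW_n)$. Pulling back
the equality just proved along $(\mathrm{pr}_U,f)$ gives
$(D\cdot f)^*\kappa=\langle u\rangle f^*\kappa$.
\end{proof}

\section{Two conjugations and the first non-stable homotopy sheaf}
\label{s:main}

In this section we prove the exact sequences of Theorem~\ref{thmintro:main}. We
first express everything in terms of one subsheaf $\bJ_n\subset\KMW_n$, and then
bound $\bJ_n$ from below if $n$ is even and from above if $n$ is odd.

\subsubsection*{The sheaves $\bJ_n$ and $\bS_n$}

For $n\geq 2$, let $q_n:\bpi_{n-1}(SL_n)\to\KMW_n$ be induced by $p$, and let
$\bJ_n$ be its image. For $n\geq 3$, \eqref{eq:fiber} and \eqref{eq:stable} give
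an exact sequence
\begin{equation}\label{eq:les}
0\longrightarrow\bJ_n\longrightarrow\KMW_n\stackrel{\delta_n}{\longrightarrow}
\bpi_{n-1}(BSL_{n-1})\longrightarrow\KQ_{n-1}\longrightarrow 0.
\end{equation}
Replacing $n$ by $n+1$, we see that for $n\geq 2$ the sheaf $\KQ_n$ is the
cokernel of $\delta_{n+1}:\KMW_{n+1}\to\bpi_n(BSL_n)=\bpi_{n-1}(SL_n)$. By
\eqref{eq:universal} and \eqref{eq:contraction},
\[
\Hom(\KMW_{n+1},\KM_n)=(\KM_n)_{-n-1}(k)=0.
\]
Hence $\rho q_n\delta_{n+1}=0$, and $\rho q_n$ descends uniquely to a morphism
$\psi_n:\KQ_n\to\KM_n$. This factorization is also the definition of $\psi_n$ in
\cite{AF14}. Its cokernel is
\begin{equation}\label{eq:sn}
\bS_n=\KM_n/\rho(\bJ_n).
\end{equation}

\subsubsection*{The two conjugations}

\begin{prop}\label{prop:key}
Let $n\geq 3$.
\begin{enumerate}
\item[\rm(i)] If $n$ is even, then $\eta\KMW_{n+1}\subset\bJ_n$.
\item[\rm(ii)] If $n$ is odd, then $\eta\bJ_n=0$.
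\end{enumerate}
\end{prop}

\begin{proof}
Let $\DD$ act on $SL_n$ and its subgroup $SL_{n-1}$ by conjugation. Since
$De_1=e_1$, we have $p(DgD^{-1})=Dp(g)$, so $q_n$ is equivariant. So is
$\delta_n$, because it is induced by the pointed equivariant maps
\[
\A^n\setminus 0\stackrel{\sim}{\longleftarrow}
SL_n\times^{SL_{n-1}}ESL_{n-1}\longrightarrow BSL_{n-1},
\]
where $E$ and $B$ denote the simplicial bar constructions. Let $u$ be a unit on
a smooth scheme $U$.

(i) The matrix $D=\diag(1,u,\ldots,u)$ centralizes $SL_{n-1}$, so it acts as the
identity on the target of $\delta_n$. By Lemma~\ref{lem:action}, it acts on the
source as $\langle u\rangle^{n-1}=\langle u\rangle=1+\eta[u]$. Therefore
\[
\delta_n(\eta[u]\alpha)=0\qquad\text{for all }\alpha\in\KMW_n(U).
\]
Take $U=\gm^{n+1}$, $u=t_1$ and $\alpha=[t_2]\cdots[t_{n+1}]$. By
\eqref{eq:universal}, the morphism $\delta_n\circ\eta$ on $\KMW_{n+1}$ is zero,
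which is the claim.

(ii) The matrix $D=\diag(1,u^2,u,\ldots,u)$ is the product of the scalar $u$ and
$h=\diag(u^{-1},u,1,\ldots,1)$, so conjugation by $D$ is conjugation by $h$. By
Whitehead's lemma, $h$ is a product of elementary matrices over $\OO(U)$.
Multiplying their off-diagonal entries by a variable $s$ gives
$h(s)\in SL_n(U\times\aone)$ with $h(0)=1$ and $h(1)=h$. Conjugation by $h(s)$
is a pointed homotopy, so $D$ acts as the identity on the source of $q_n$. It
acts on the target as $\langle u\rangle^n=1+\eta[u]$. Therefore
\[
[u]\eta\alpha=0\qquad\text{for all }\alpha\in\bJ_n(U).
\]
Now fix $\alpha\in\bJ_n(U)$, and apply this to its pullback to $\gm\times U$,
with $u=t$. We get $[t]\eta\alpha=0$, and so $\eta\alpha=0$ by
\eqref{eq:contraction}.
\end{proof}

\subsubsection*{The exact sequences}

\begin{thm}\label{thm:main}
Let $n\geq 3$. If $n$ is odd, reduction modulo $2$ descends to a morphism
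$\bS_n\to\KM_n/2$. The kernel of the epimorphism
$\bpi_{n-1}(BSL_{n-1})\to\KQ_{n-1}$ is $\bS_n$ if $n$ is even, and is
$\bT_n=\bS_n\times_{\KM_n/2}\bI^n$ if $n$ is odd.
\end{thm}

\begin{proof}
By \eqref{eq:les}, the kernel is $\KMW_n/\bJ_n$. If $n$ is even, then $\bJ_n$
contains $\ker\rho$ by Proposition~\ref{prop:key}(i). Hence
$\KMW_n/\bJ_n=\KM_n/\rho(\bJ_n)=\bS_n$.

If $n$ is odd, Proposition~\ref{prop:key}(ii) says that
$\bJ_n\subset 2\KM_n\times 0$ in the presentation \eqref{eq:fiberproduct}. Thus
$\bJ_n=\rho(\bJ_n)\times 0$ and $\rho(\bJ_n)\subset 2\KM_n$. By \eqref{eq:sn},
the inclusion gives the morphism $\bS_n\to\KM_n/2$. Finally,
\[
\KMW_n=\KM_n\times_{\KM_n/2}\bI^n\longrightarrow\bS_n\times_{\KM_n/2}\bI^n=\bT_n
\]
is a base change of $\KM_n\to\bS_n$. It is therefore an epimorphism with kernel
$\rho(\bJ_n)\times 0=\bJ_n$.
\end{proof}

All the sheaves here are strictly $\aone$-invariant, being built from such
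sheaves by kernels and cokernels. The cases $n=2m+1$ and $n=2m+2$ are the two
sequences of Theorem~\ref{thmintro:main}.

\section{Chern classes and vector bundles on split quadrics}
\label{s:chern}

It remains to account for the factorial and to classify bundles on $Q_{2n-1}$.
We use the following standard facts, for $Y$ smooth.
\begin{itemize}
\item Bloch's formula $H^n(Y,\KM_n)=CH^n(Y)$ holds, compatibly with pullback. If
$Z\subset Y$ is closed, smooth and connected of codimension $n$, then
$H^n_Z(Y,\KM_n)$ is infinite cyclic, generated by a class $[Z]$ that is
compatible with transverse pullback \cite[\S\S 5, 6, 12]{Ros96}.
\item For a rank $n$ bundle $E$ on $Y$, the class of the zero section in
$CH^n(E)=CH^n(Y)$ is $c_n(E)$ \cite[Example 3.3.2]{Ful98}.
\item The $n$-th Chern class on $K_0$ is represented by a map
$\Z\times BGL\to K(\KM_n,n)$. Indeed, \cite[Theorem 6.2.1.2]{Rio10} provides a
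map to $K(\Z(n),2n)$, which we compose with the truncation $\Z(n)[n]\to\KM_n$.
We write $c_n$ for the pointed map obtained by restricting to $BGL$.
\end{itemize}

\subsubsection*{The morphism $\psi_n$ as a Chern class}

\begin{lem}\label{lem:chern}
For $n\geq 2$, the morphism $\bpi_n(c_n):\KQ_n\to\KM_n$ equals $\pm\psi_n$.
\end{lem}

\begin{proof}
Since $\bpi_n(BSL_n)\to\KQ_n$ is an epimorphism, it suffices to show that $c_n$
induces $\pm\rho q_n$ on $\bpi_n(BSL_n)$. Up to $\aone$-weak equivalence,
$BSL_n$ is the increasing union over $N$ of the smooth varieties
\[
X=\{N\times n\text{ matrices of rank }n\}/SL_n
\]
\cite[\S 4.2]{MV99}, and homotopy sheaves commute with this colimit. It is thus
enough to compare the two morphisms on each $\bpi_n(X)$, with a sign independent
of $N$.

Let $E\to X$ be the tautological rank $n$ bundle, and $E^\circ$ the complement
of its zero section. The fiber sequence $\A^n\setminus 0\to E^\circ\to E\simeq X$
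is pulled back from \eqref{eq:fiber}, so its connecting map
$\bpi_n(X)\to\KMW_n$ is the restriction of $q_n$. The class
$[X]\in H^n_X(E,\KM_n)$ is a pointed map $E/E^\circ\to K(\KM_n,n)$, and hence
gives a map of fiber sequences
\[
\xymatrix{
\A^n\setminus 0\ar[r]\ar[d]_-{\theta} & E^\circ\ar[r]\ar[d] & E\ar[d]^-{c_n(E)}\\
K(\KM_n,n-1)\ar[r] & \ast\ar[r] & K(\KM_n,n).}
\]
Restricting to the fiber of $E$ over the base point shows that $\theta$ is
adjoint to
\[
[0]:\ \Sigma_s(\A^n\setminus 0)\simeq\A^n/(\A^n\setminus 0)
\longrightarrow K(\KM_n,n).
\]
So $\theta$ is independent of $N$, and it generates
$H^{n-1}(\A^n\setminus 0,\KM_n)=(\KM_n)_{-n}(k)=\Z$. The class $\rho_*\kappa$
also generates this group, by \eqref{eq:contraction}. Hence
$\theta=\pm\rho_*\kappa$, that is, $\bpi_{n-1}(\theta)=\pm\rho$. Naturality of
the connecting maps finishes the proof.
\end{proof}

\subsubsection*{The torsion bound}

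Let $\mu_*:\KM_*\to\KQ_*$ be the morphism of sheaves of graded rings given by
products of units \cite[Remark 5.4]{Ros96}. Being multiplicative, it satisfies
$(\mu_n)_{-j}=\mu_{n-j}$ under \eqref{eq:contraction}.

\begin{thm}\label{thm:factorial}
For $n\geq 2$ we have $\psi_n\mu_n=\pm(n-1)!$. Consequently there is an
epimorphism $\KM_n/(n-1)!\to\bS_n$, and its $j$-fold contraction is an
isomorphism for $j\geq n-2$.
\end{thm}

\begin{proof}
Choose a rational point $y\in\PP^n$, and put
\[
\mathscr Y=\PP^n/(\PP^n\setminus y)\cong\A^n/(\A^n\setminus 0)
\simeq S^n_s\wedge\gm^{\wedge n}.
\]
Pullback along $\PP^n_+\to\mathscr Y$ gives a commutative square
\[
\xymatrix{
[\mathscr Y,BGL]_\bullet\ar[r]\ar[d]_-{c_n} & K_0(\PP^n)\ar[d]^-{c_n}\\
[\mathscr Y,K(\KM_n,n)]_\bullet\ar[r] & CH^n(\PP^n)}
\]
whose horizontal arrows are homomorphisms. By \eqref{eq:loops},
\eqref{eq:contraction} and Lemma~\ref{lem:chern}, the left arrow is
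$\pm(\psi_n)_{-n}(k):\Z\to\Z$.

The classes $[\OO_y]\in K_0(\PP^n)$ and $[y]\in CH^n(\PP^n)$ vanish on
$\PP^n\setminus y$, so they lift to the left column. Since $[y]$ generates
$CH^n(\PP^n)=\Z$, the bottom arrow is an isomorphism. Since
$[\OO_y]=(1-[\OO(-1)])^n$ belongs to a basis of $K_0(\PP^n)$, its lift is a
generator. Its Chern character is $(1-e^{-H})^n=H^n=[y]$, where $H$ is the
hyperplane class. Newton's identities then give $c_i(\OO_y)=0$ for $0<i<n$, and
\[
(-1)^{n-1}\,n\,c_n(\OO_y)=n!\,[y].
\]
Therefore $(\psi_n)_{-n}(k)$ is multiplication by $\pm(n-1)!$.

As $(\mu_n)_{-n}$ is the identity of $\Z$, the morphisms $\psi_n\mu_n\rho$ and
$\pm(n-1)!\,\rho$ agree on $[t_1]\cdots[t_n]$. They are equal by
\eqref{eq:universal}, and $\rho$ is an epimorphism, so $\psi_n\mu_n=\pm(n-1)!$.
Thus the image of $\psi_n$ contains $(n-1)!\,\KM_n$. For $j\geq n-2$ the
morphism $\mu_{n-j}$ is an isomorphism (in degree $2$ this is Matsumoto's
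theorem). The image of $(\psi_n)_{-j}$ is then exactly $(n-1)!\,\KM_{n-j}$, and
exactness of contraction gives the last assertion.
\end{proof}

This completes the proof of Theorem~\ref{thmintro:main}.

\subsubsection*{Oriented bundles of rank $n-1$ on $Q_{2n-1}$}

For $X$ smooth and affine, $\mathscr V^o_r(X)$ is the set of free
$\aone$-homotopy classes of maps $X\to BSL_r$ \cite[\S\S 3.3, 4.1]{AHW18}. If
$X$ is pointed, free and pointed classes agree. Indeed, the pointed mapping
space is the fiber of evaluation at the base point, and the target of this
evaluation has homotopy groups $\bpi_i(BSL_r)(k)$, so it is simply connected.

\begin{thm}\label{thm:bundles}
For $n\geq 2$ there is a canonical bijection
\[
\mathscr V^o_{n-1}(Q_{2n-1})\cong
\begin{cases}
\Z/(n-1)! & \text{for $n$ even},\\
\Z/(n-1)!\times_{\Z/2}W(k) & \text{for $n$ odd}.
\end{cases}
\]
The fiber product is formed using reduction modulo $2$ and rank modulo $2$.
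\end{thm}

\begin{proof}
For $n=2$ both sides have one element, so let $n\geq 3$. The projection
$Q_{2n-1}\to\A^n\setminus 0$ is an affine space bundle. By the preceding
paragraph and \eqref{eq:loops},
\[
\mathscr V^o_{n-1}(Q_{2n-1})=[S^{n-1}_s\wedge\gm^{\wedge n},BSL_{n-1}]_\bullet
=\bpi_{n-1}(BSL_{n-1})_{-n}(k).
\]
Since $(\KQ_{n-1})_{-n}=0$, Theorem~\ref{thm:main} identifies this group with
$(\bS_n)_{-n}(k)$ for $n$ even and with $(\bT_n)_{-n}(k)$ for $n$ odd.
Theorem~\ref{thm:factorial} gives $(\bS_n)_{-n}(k)=\Z/(n-1)!$. The exact functor
$(-)_{-n}(k)$ preserves fiber products, and by \eqref{eq:contraction} it takes
$\bI^n\to\KM_n/2$ to the rank map $W(k)\to\Z/2$. This gives the odd case.
\end{proof}

\begin{rem}
For $n\geq 3$, the bundle defined by a unimodular vector
$f:Q_{2n-1}\to\A^n\setminus 0$ corresponds to the image of $f^*\kappa$ under the
quotient map from
$H^{n-1}(Q_{2n-1},\KMW_n)=\KMW_0(k)=\Z\times_{\Z/2}W(k)$. Since
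$\{x_1^m,x_2,\ldots,x_n\}=m\{x_1,\ldots,x_n\}$, the vector
$(x_1^m,x_2,\ldots,x_n)$ has first component $m$. For $n$ even, these vectors
with $1\leq m\leq(n-1)!$ therefore represent each class exactly once, as in
\cite{AF14}.
\end{rem}

\end{document}
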